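\documentclass[12pt, prd]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{White holes as particle accelerators: general formula and bounds on
multiple collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A particle that leaves a white hole can meet an infalling one with
arbitrarily large energy $E_{c.m.}$ in the centre of mass frame. For radial
geodesics in spherically symmetric metrics, this is known to require a
passage close to the bifurcation point. We replace this condition by a
formula valid near any bifurcate Killing horizon with a compact section, for
any direction of motion and in the presence of bounded forces. It expresses
$E_{c.m.}^{2}$ through the momenta at the horizon crossings with a uniformly
bounded remainder, so it gives a necessary and sufficient condition for the
effect. We also prove that multiple scattering near the horizon cannot
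substitute for the white hole, whatever the number of collisions. Outside a
Schwarzschild black hole, every cascade of free particles sent from infinity
with total energy $E_{tot}$ obeys $E_{c.m.}<(3\sqrt{3}/2)E_{tot}$, and this
constant is the best possible.
\end{abstract}

\maketitle

\section{Introduction}

Ba\~{n}ados, Silk and West found that the centre of mass energy $E_{c.m.}$
of two particles falling into an extremal Kerr black hole has no upper bound
if one of them is fine-tuned \cite{ban}. For nonextremal holes, two
mechanisms have been proposed. In the first, a nearly fine-tuned particle is
prepared close to the horizon by multiple scattering \cite{gp,prd}. In the
second, an infalling particle 1 meets an outgoing particle 2 \cite{pir} that
comes from a white hole \cite{w}. Zaslavskii \cite{z} showed that the second
mechanism has a kinematic price: particle 2 must pass close to the
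bifurcation point. His derivation concerns radial geodesics in a static
spherically symmetric metric.

That analysis was later carried over to the Reissner-Nordstr\"{o}m metric
\cite{rn}. For radial geodesics of the Schwarzschild metric, it was
developed into a classification of scenarios in all four regions of the
Kruskal diagram \cite{tz,full}. Similar scenarios exist near inner horizons
\cite{inner}, and a generic bifurcation surface is known to admit high
energy collisions \cite{bif}. The cause is the relative boost of the two
particles, which grows exponentially with their time delay. This boost is
familiar from the instability of white holes \cite{ear} and from shock wave
scattering, where $E_{c.m.}^{2}$ is estimated by a product of Kruskal
momenta \cite{ss}. To decide which scenarios are possible in general,
however, one needs an error estimate that is uniform over all trajectories
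and points of collision.

One also has to know whether auxiliary collisions can remove the kinematic
restriction. Krasnikov and Skvortsova \cite{ks} proved that a single
auxiliary collision in the equatorial plane of a nonextremal Kerr hole does
not lead to unbounded $E_{c.m.}$ if the initial energies are bounded.
Particular sequences of collisions were then examined in \cite{can}. We know
of no bound for an arbitrary cascade.

Below we address both questions. We first obtain formula (\ref{main}) for
$E_{c.m.}^{2}$, whose remainder is bounded uniformly in a layer around the
whole horizon. It needs no symmetry apart from the Killing vector of the
horizon, and it covers nonradial motion, photons, charged particles and
bounded acceleration. We then derive bounds (\ref{c1}), (\ref{c2}) for
cascades with any number of collisions in this layer. They lead to bound
(\ref{kerr}), which extends the result of \cite{ks} to nonequatorial motion
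and to any fixed number of collisions anywhere outside the hole. In the
spherically symmetric case we find the exact upper bound (\ref{sharp}) for
all cascades.

The scope of these results should be kept in mind. We deal with test
particles on a fixed nonextremal background, and make no claim that white
holes exist in nature. We put $G=c=1$ and measure lengths in a fixed unit,
for instance the horizon radius.

\section{Basic equations}

Let a Killing vector $\chi$ have a bifurcate horizon with surface gravity
$\kappa>0$ and a compact bifurcation surface $S$. For a rotating hole,
$\chi=\partial_{t}+\Omega_{H}\partial_{\phi}$. No field equations are used.
We work in coordinates $(U,V,x^{a})$ of the Kruskal type (cf. \cite{kw}), in
which $S$ is given by $U=V=0$ and
\begin{equation}
\chi=\kappa(V\partial_{V}-U\partial_{U}),\qquad
ds^{2}|_{S}=-dUdV+q_{ab}(x)dx^{a}dx^{b}.  \label{chi}
\end{equation}
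For example, one can take future-directed null normals $\bar{l}$, $l$ to $S$
with $\bar{l}\cdot l=-1/2$ and assign $(U,V,x)$ to the point
$\exp_{x}(U\bar{l}+Vl)$. The surface $S$ is covered by finitely many charts.
Our exterior (the R region) is $U<0<V$. The white hole is $U,V<0$, the black
hole is $U,V>0$, and the mirror exterior is $V<0<U$.

Put $z=UV$. We assume that the metric is smooth for $|z|\leq\delta_{0}$ and
call the domain $|z|\leq\delta$, where $\delta<\min(\delta_{0},1)$, the
\textit{layer}. It contains both branches of the horizon entirely, so $U$
and $V$ are unbounded in it. The letter $C$ and the symbol $O$ stand for
constants that depend only on the background and on the bound $K$ for the
forces introduced below. In this section they are also independent of
$\delta$. We will impose finitely many smallness conditions on $\delta$ in
terms of these constants. After that $\delta$ is fixed, and the constants in
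the final results may depend on it.

The flow of $\chi$ is linear in $U$ and $V$. Hence any component $\psi$ of
an invariant tensor, and any Christoffel symbol, has a definite boost weight
$w$:
\begin{equation}
\psi(U/\Lambda,\Lambda V,x)=\Lambda^{w}\psi(U,V,x),\qquad\Lambda>0.
\label{w}
\end{equation}
An upper index $V$ or a lower index $U$ contributes $+1$ to $w$. An upper
$U$ or a lower $V$ contributes $-1$. If $w=0$, then $\psi$ is bounded, since
a boost brings any point of the layer into the compact set
$|U|,|V|\leq\sqrt{\delta_{0}}$. If $w>0$, we put $V=0$ in (\ref{w}), let
$\Lambda\rightarrow\infty$ and find $\psi(U,0,x)=0$. The same is true for
$\partial_{V}^{j}\psi$ with $j<w$, while $\partial_{V}^{w}\psi$ has weight
zero. Negative weights are treated in the same way, and the Taylor formula
gives
\begin{equation}
\psi=O(V^{w})\ \ (w>0),\qquad\psi=O(U^{|w|})\ \ (w<0),\qquad
\psi=\psi|_{S}+O(z)\ \ (w=0).  \label{est}
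\end{equation}
The last relation follows from $\psi(U,0,x)=\psi(0,0,x)$ and
$\partial_{V}\psi=O(U)$.

Let a particle of mass $m\geq0$ have the future-directed momentum
$p^{\mu}=\dot{x}^{\mu}$. The dot means $d/d\lambda$, where $\lambda=\tau/m$
for a massive particle with proper time $\tau$, and $\lambda$ is an affine
parameter for a photon. We introduce the boost-invariant quantities
\begin{equation}
\mathcal{E}^{2}=m^{2}+q_{ab}\dot{x}^{a}\dot{x}^{b}+(V\dot{U})^{2}
+(U\dot{V})^{2},\qquad\rho=|V\dot{U}|+|U\dot{V}|.  \label{E}
\end{equation}
For two momenta at the same point, (\ref{chi}) and (\ref{est}) give
\begin{equation}
-2p_{1}\cdot p_{2}=\dot{U}_{1}\dot{V}_{2}+\dot{U}_{2}\dot{V}_{1}
-2q_{ab}\dot{x}_{1}^{a}\dot{x}_{2}^{b}
+O(\mathcal{E}_{1}\rho_{2}+\mathcal{E}_{2}\rho_{1}
+|z|\mathcal{E}_{1}\mathcal{E}_{2}).  \label{pp}
\end{equation}
The energy of a collision is defined by $E_{c.m.}^{2}=-P\cdot P$, where $P$
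is the total momentum. For two particles,
$E_{c.m.}^{2}=m_{1}^{2}+m_{2}^{2}-2p_{1}\cdot p_{2}$.

Putting $p_{1}=p_{2}$ in (\ref{pp}), we get the mass shell condition
\begin{equation}
\dot{U}\dot{V}=\mathcal{E}^{2}+O(\mathcal{E}\rho+|z|\mathcal{E}^{2}).
\label{shell}
\end{equation}
In particular, $(V\dot{U})(U\dot{V})=O(z\mathcal{E}^{2})$. As
$\dot{z}=V\dot{U}+U\dot{V}$, this implies
\begin{equation}
\rho\leq|\dot{z}|+C\sqrt{\delta}\,\mathcal{E}.  \label{rho}
\end{equation}
The energy with respect to $\chi$ equals
\begin{equation}
X=-\chi\cdot p=\frac{\kappa}{2}(V\dot{U}-U\dot{V})+O(z\mathcal{E}).
\label{X}
\end{equation}
Therefore $m^{2}+q_{ab}\dot{x}^{a}\dot{x}^{b}+4X^{2}/\kappa^{2}
=\mathcal{E}^{2}[1+O(z)]$. Thus bounded $\mathcal{E}$ means bounded mass,
energy and transverse momentum, which is the usual assumption in this
subject. The value $\mathcal{E}=0$ occurs only for a photon running along a
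horizon generator. We exclude it in Sec. III.

Massive particles need not be free. We allow the Lorentz force of a smooth
$\chi$-invariant field, with charge $|e|\leq Km$. We also allow any further
force that preserves $m$ and produces a proper acceleration not exceeding
$K$. The equations of motion then give
\begin{equation}
|\ddot{U}|\leq C(\mathcal{E}|\dot{U}|+\mathcal{E}^{2}|U|),\qquad
|\ddot{V}|\leq C(\mathcal{E}|\dot{V}|+\mathcal{E}^{2}|V|),\qquad
|\ddot{x}^{a}|\leq C\mathcal{E}^{2}.  \label{eom}
\end{equation}
Indeed, according to (\ref{est}),
\begin{equation}
\Gamma_{UU}^{U}=O(V),\quad\Gamma_{Ua}^{U}=O(1),\quad
\Gamma_{UV}^{U},\,\Gamma_{ab}^{U}=O(U),\quad\Gamma_{Va}^{U}=O(U^{2}),\quad
\Gamma_{VV}^{U}=O(U^{3}),
\end{equation}
so every term of $\Gamma_{\mu\nu}^{U}p^{\mu}p^{\nu}$ obeys the first
inequality. The same counting gives
$eF^{U}{}_{\nu}p^{\nu}=O(m|\dot{U}|+m\mathcal{E}|U|)$. The additional force
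is orthogonal to $p$, so by the Cauchy-Schwarz inequality its $U$ component
is at most $Km(m^{2}g^{UU}+\dot{U}^{2})^{1/2}$ in absolute value, with
$g^{UU}=O(U^{2})$. The other two inequalities are obtained likewise; for the
term $\Gamma_{UV}^{a}\dot{U}\dot{V}$ one uses (\ref{shell}).

By (\ref{eom}), the derivatives of $V\dot{U}$ and $U\dot{V}$ both equal
$\dot{U}\dot{V}+O(\mathcal{E}\rho+|z|\mathcal{E}^{2})$. Together with
(\ref{shell}) and (\ref{rho}), this shows that for small $\delta$
\begin{equation}
|\dot{\mathcal{E}}|\leq C_{1}\mathcal{E}^{2},\qquad
\dot{U}\dot{V}\geq\tfrac{1}{2}\mathcal{E}^{2}-k\dot{z}^{2},\qquad
\mathcal{E}^{2}-k\dot{z}^{2}\leq\ddot{z}\leq C\mathcal{E}^{2},  \label{basic}
\end{equation}
where $C_{1}$ and $k$ are positive constants.

\section{Kinematics of collision}

We first follow one particle. Its world line is continued in both directions
as if no collision took place, with any force of the allowed type.

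\subsection{Passage through the layer}

Let the particle be in the layer at $\lambda=0$, with
$\mathcal{E}=\mathcal{E}_{0}$. By the first inequality in (\ref{basic}),
$2/3\leq\mathcal{E}/\mathcal{E}_{0}\leq2$ as long as it stays in the layer
and $|\lambda|\leq(2C_{1}\mathcal{E}_{0})^{-1}$. In this range $U$ and $V$
remain finite because of the linear inequalities (\ref{eom}). The last
inequality in (\ref{basic}) gives
\begin{equation}
\frac{d^{2}}{d\lambda^{2}}e^{kz}\geq ke^{kz}\mathcal{E}^{2}.  \label{conv}
\end{equation}
A function with second derivative at least $c>0$ varies by at least
$c\ell^{2}/8$ on an interval of length $\ell$. But $e^{kz}$ varies only by
$O(\delta)$ in the layer. Hence any interval spent in the layer within the
above range has length
\begin{equation}
\ell\leq C\sqrt{\delta}/\mathcal{E}_{0}.  \label{len}
\end{equation}
For small $\delta$ this is less than $(2C_{1}\mathcal{E}_{0})^{-1}$, so the
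particle leaves the layer both in the future and in the past.

We call the maximal segment of the world line in the layer a
\textit{passage}. Its ends lie on $|z|=\delta$, its length obeys
(\ref{len}), and $\mathcal{E}$ changes along it at most by a factor of $3$.
In estimates, $\mathcal{E}$ can therefore be taken at any point of the
passage.

\subsection{Kruskal components of the momentum}

On $U=0$ we have $\nabla U=-2\partial_{V}$, and $\partial_{V}$ is a
future-directed null vector there. Hence $\dot{U}>0$ at every zero of $U$,
and there is at most one such zero in a passage. The same holds for $V$. We
define
\begin{equation}
A=\dot{U}|_{U=0},\qquad B=\dot{V}|_{V=0},
\end{equation}
and put $A=0$ or $B=0$ if the passage does not cross the corresponding
branch. Let us show that along the whole passage
\begin{equation}
|\dot{U}-A|\leq C\mathcal{E}|U|,\qquad|\dot{V}-B|\leq C\mathcal{E}|V|.
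\label{key}
\end{equation}
By symmetry, it is enough to consider $U$.

Suppose that $U=0$ at $\lambda=0$, and let $D$ be the maximum of $|\dot{U}|$
over the passage. Then $|U|\leq D\ell$, so (\ref{eom}) and (\ref{len}) give
\begin{equation}
|\dot{U}-A|\leq C\mathcal{E}D|\lambda|\leq D/4  \label{D}
\end{equation}
for small $\delta$. Consequently $A\geq3D/4$, $\dot{U}\geq D/2$ and
$|U|\geq D|\lambda|/2$. Inserting the last inequality into the first one in
(\ref{D}), we get (\ref{key}).

Suppose now that $U$ has no zero. The ratio $y=\dot{U}/U$ obeys
\begin{equation}
\dot{y}=-y^{2}+O(\mathcal{E}|y|+\mathcal{E}^{2}).
\end{equation}
If $|y|$ takes its maximum inside the passage, then $\dot{y}=0$ there, whence
$|y|\leq C\mathcal{E}$. If it does so at an end, then
$|y|=|V\dot{U}|/\delta\leq\mathcal{E}/\delta$. This proves (\ref{key}) with
$A=0$.

\subsection{Energy in the centre of mass}

Let two particles meet at a point $(U,V,x)$ of the layer. We write
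\begin{equation}
\dot{U}_{1}\dot{V}_{2}-A_{1}B_{2}
=(\dot{U}_{1}-A_{1})\dot{V}_{2}+A_{1}(\dot{V}_{2}-B_{2}).
\end{equation}
By (\ref{key}) and (\ref{E}), the first term is bounded by
$C\mathcal{E}_{1}|U\dot{V}_{2}|\leq C\mathcal{E}_{1}\mathcal{E}_{2}$. The
second is bounded by $C\mathcal{E}_{2}|V|A_{1}$, where
$|V|A_{1}\leq|V\dot{U}_{1}|+C\mathcal{E}_{1}|z|\leq C\mathcal{E}_{1}$. The
same holds with the labels interchanged. Substitution in (\ref{pp}) gives
our main formula: \textit{for any collision at any point of the layer,}
\begin{equation}
E_{c.m.}^{2}=m_{1}^{2}+m_{2}^{2}+A_{1}B_{2}+A_{2}B_{1}+\mathcal{R},\qquad
|\mathcal{R}|\leq C\mathcal{E}_{1}\mathcal{E}_{2}.  \label{main}
\end{equation}
\textit{For bounded }$\mathcal{E}_{1}$\textit{ and }$\mathcal{E}_{2}$\textit{,
the energy }$E_{c.m.}$\textit{ is unbounded if and only if }$A_{1}B_{2}$
\textit{or }$A_{2}B_{1}$\textit{ is unbounded.} The position of the
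collision has dropped out of the leading term.

Consider the scenario of \cite{z}. Particle 1 enters the layer from the R
region, so $V>0$ during its passage and $B_{1}=0$. By (\ref{conv}), $z$
grows from $-\delta$ to $\delta$, so the continued world line crosses $U=0$
at some $V_{1}>0$. If particle 2 also enters from the R region, then
$B_{2}=0$ and $E_{c.m.}$ is bounded. Let it instead cross $V=0$ at
$U_{2}<0$. From (\ref{X}), $A_{1}=2X_{1}/(\kappa V_{1})$ and
$B_{2}=2X_{2}/(\kappa|U_{2}|)$, where $X_{1}$ and $X_{2}$ are taken at the
crossings. Then
\begin{equation}
E_{c.m.}^{2}=m_{1}^{2}+m_{2}^{2}
+\frac{4X_{1}X_{2}}{\kappa^{2}V_{1}|U_{2}|}
+O(\mathcal{E}_{1}\mathcal{E}_{2}).  \label{wh}
\end{equation}
For a given particle 1, unbounded $E_{c.m.}$ requires $U_{2}\rightarrow0$.
This is the conclusion of \cite{z}, now for a general horizon and general
motion, and with the rate $|U_{2}|=O(E_{c.m.}^{-2})$. A shift of the Killing
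time rescales $V_{1}$ and $U_{2}$ inversely, so the invariant measure of
proximity to $S$ is the product $V_{1}|U_{2}|$.

\subsection{Existence of collision}

Two nonradial world lines generally miss each other, so we must check that
the collision can be arranged. Fix particle 1, with $\lambda_{1}=0$ at its
crossing of $U=0$. Let particle 2 be free or subject to the Lorentz force
only. We prescribe $m_{2}$, $X_{2}>0$ and a transverse momentum depending
smoothly on $x$, and denote by $(\tilde{U},\tilde{V},\tilde{x})(\lambda_{2},x)$
the trajectory that starts from $(-1,0,x)$ with these data. Its boosted
image $(\epsilon\tilde{U},\tilde{V}/\epsilon,\tilde{x})$ has the same
parameters and $U_{2}=-\epsilon$. The conditions of collision read
\begin{equation}
U^{(1)}(\lambda_{1})=\epsilon\tilde{U}(\lambda_{2},x),\qquad
\tilde{V}(\lambda_{2},x)=\epsilon V^{(1)}(\lambda_{1}),\qquad
\tilde{x}(\lambda_{2},x)=x^{(1)}(\lambda_{1}).
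\end{equation}
At $\epsilon=0$ they are solved by $\lambda_{1}=\lambda_{2}=0$,
$x=x^{(1)}(0)$. The Jacobian with respect to $(\lambda_{1},\lambda_{2},x)$
is triangular there, with nonzero diagonal blocks $A_{1}$, $2X_{2}/\kappa$
and the unit matrix. By the implicit function theorem, a solution exists for
all small $\epsilon$. For $\epsilon>0$ it has $U\approx-\epsilon$,
$V\approx V_{1}$ and lies in the R region.

Thus, for every sufficiently small $|U_{2}|$, there is an angular position
of emergence for which the collision occurs. Its energy (\ref{wh}) is finite
and tends to infinity as $U_{2}\rightarrow0$.

\subsection{Particular cases}

Take the metric
\begin{equation}
ds^{2}=-fdt^{2}+\frac{dr^{2}}{f}+r^{2}(d\theta^{2}+\sin^{2}\theta d\phi^{2}),
\label{m}
\end{equation}
for which $f\approx-\kappa^{2}z$ near the horizon. Put $\varepsilon=X/m$ and
$\gamma=-p_{1}\cdot p_{2}/(m_{1}m_{2})$, and mark the point of collision by
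the subscript $c$. For fixed $\varepsilon_{1,2}$, eq. (\ref{wh}) gives
$\gamma\approx2\varepsilon_{1}\varepsilon_{2}/f_{c}$. For a radial outgoing
particle with $\varepsilon_{2}^{2}\sim f_{c}$, eq. (32) of \cite{z} reads
$U_{2}\approx2U_{c}/(1+\sqrt{1-f_{c}/\varepsilon_{2}^{2}})$, and (\ref{wh})
becomes $\gamma\approx\varepsilon_{1}
(\varepsilon_{2}+\sqrt{\varepsilon_{2}^{2}-f_{c}})/f_{c}$. Both expressions
agree with the exact radial formula, eq. (7) of \cite{z}. Eq. (\ref{wh})
also remains valid if particle 2 turns back in the layer and is overtaken by
particle 1.

The other near-horizon scenarios of \cite{full} are contained in
(\ref{main}) as well. A particle from the mirror exterior has $U_{2}>0$,
$X_{2}<0$, and (\ref{wh}) holds with $|X_{2}|$ in place of $X_{2}$. A radial
particle passing through $S$ has $U\approx A_{2}\lambda$,
$V\approx B_{2}\lambda$ and $A_{2}B_{2}=m_{2}^{2}$. This gives
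$\gamma\approx\varepsilon_{1}/\sqrt{|f_{c}|}$, which is eq. (41) of
\cite{full}.

For the nonextremal Kerr-Newman metric in the standard notation, let
$u=t-r^{\ast}$, $v=t+r^{\ast}$ and $dr^{\ast}=(r^{2}+a^{2})dr/\Delta$, with
$e^{2\kappa r^{\ast}}/\Delta\rightarrow1$ as $r\rightarrow r_{+}$. Rescaling
the usual Kruskal coordinates \cite{car}, we satisfy (\ref{chi}) with
$x^{a}=(\theta,\phi-\Omega_{H}t)$ and
\begin{equation}
(U,V)=\frac{\sqrt{\Sigma}}{\kappa(r_{+}^{2}+a^{2})}
(-e^{-\kappa u},e^{\kappa v}),\qquad\Sigma=r_{+}^{2}+a^{2}\cos^{2}\theta.
\end{equation}
Then, for orbits of any inclination,
\begin{equation}
E_{c.m.}^{2}=m_{1}^{2}+m_{2}^{2}
+\frac{4(r_{+}^{2}+a^{2})^{2}X_{1}X_{2}}{\sqrt{\Sigma_{1}\Sigma_{2}}}
\,e^{\kappa(u_{2}-v_{1})}+O(\mathcal{E}_{1}\mathcal{E}_{2}).
\end{equation}
Here $X=E-\Omega_{H}L-e\varphi_{H}$, where $E$ is the energy, $L$ the
angular momentum and $\varphi_{H}$ the electric potential of the horizon.
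All quantities refer to the two horizon crossings.

\section{Multiple collisions}

In (\ref{main}) the world lines were continued to the past. A particle born
near the horizon could therefore have large $B$ without having been in the
white hole. We now ask whether such a particle can be produced.

By a cascade we mean a finite set of particles connected by pointlike
collisions and decays. Each of these interactions conserves momentum and may
have any number of participants. We select one collision and keep only the
interactions that lead to it. The particles that feed them from outside are
called primary.

Our tool is the following observation. Let a function $Y$ be linear in the
momentum, positive for future-directed causal momenta, and nonincreasing
between interactions. The sum of $Y$ over the particles is unchanged in each
interaction, and discarded products carry away positive amounts. Therefore
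\begin{equation}
Y_{c}\leq\sum_{i}Y_{i},  \label{bal}
\end{equation}
where $Y_{c}$ is computed from the total momentum of the selected collision
and $Y_{i}$ refers to primary $i$ at its first interaction. (Monotone
quantities are applied to a different problem, the energy balance of the
collisional Penrose process, in \cite{spin}.)

\subsection{Generic horizon}

Let the interactions take place in the part $V>0$ of the layer, and let all
particles obey the restrictions on forces of Sec. II. A particle that leaves
the layer and returns is counted here as a new primary. We take
\begin{equation}
Y=\dot{\Phi},\qquad\Phi=\ln V+\alpha z-\beta z^{2},
\end{equation}
where $\alpha>1$, $\beta>0$ and $2\beta\delta\leq1$. The vector
$-\nabla\Phi$ is a version of the red-shift vector field introduced for the
wave equation by Dafermos and Rodnianski \cite{dr}.

The quantity $\tilde{\alpha}=\alpha-2\beta z$ differs from $\alpha$ at most
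by $1$. By (\ref{est}),
\begin{equation}
(\nabla\Phi)^{2}=\frac{g^{VV}}{V^{2}}
+2\tilde{\alpha}\Big(g^{UV}+\frac{Ug^{VV}}{V}\Big)
+\tilde{\alpha}^{2}(\nabla z)^{2}
\leq C-4(\alpha-1)+C\delta(\alpha+1)^{2}.
\end{equation}
We fix $\alpha$ so that $(\nabla\Phi)^{2}\leq-1$ for small $\delta$. As
$\Phi$ grows to the future along the generators of $U=0$, we have $Y>0$.

Now put $y=\dot{V}/V$. From (\ref{eom}) and (\ref{basic}),
\begin{equation}
\dot{Y}=\frac{\ddot{V}}{V}-y^{2}+\tilde{\alpha}\ddot{z}-2\beta\dot{z}^{2}
\leq-\tfrac{1}{2}y^{2}+C_{2}\mathcal{E}^{2}-2\beta\dot{z}^{2},
\end{equation}
where $C_{2}$ does not depend on $\beta$ or $\delta$. Since
$\dot{U}\dot{V}=y\dot{z}-zy^{2}$, the second inequality in (\ref{basic})
gives $\mathcal{E}^{2}\leq2|y\dot{z}|+2\delta y^{2}+2k\dot{z}^{2}$. Using
also $2C_{2}|y\dot{z}|\leq y^{2}/4+4C_{2}^{2}\dot{z}^{2}$, we find
\begin{equation}
\dot{Y}\leq-(\tfrac{1}{4}-2C_{2}\delta)y^{2}
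-2(\beta-2C_{2}^{2}-kC_{2})\dot{z}^{2}.
\end{equation}
We choose $\beta=2C_{2}^{2}+kC_{2}$ and then take $\delta$ small. This gives
$\dot{Y}\leq0$, so (\ref{bal}) applies.

Let primary $i$ first interact at $V=V_{i}^{\ast}$. By (\ref{key}),
$Y_{i}=y+\tilde{\alpha}\dot{z}=B_{i}/V_{i}^{\ast}+O(\mathcal{E}_{i})$. The
reverse Cauchy-Schwarz inequality gives $E_{c.m.}\leq Y_{c}$. Thus,
\textit{for any number of interactions,}
\begin{equation}
E_{c.m.}\leq\sum_{i}\Big(\frac{B_{i}}{V_{i}^{\ast}}+C\mathcal{E}_{i}\Big).
\label{c1}
\end{equation}
\textit{If all primaries enter from the R region, then }$B_{i}=0$\textit{
and }$E_{c.m.}\leq C\sum_{i}\mathcal{E}_{i}$.

For free particles and a collision in the R region, the dependence on
$B_{i}$ can be improved. All preceding interactions then lie in the R part
of the layer, where $\chi$ is timelike because
$\chi^{2}=\kappa^{2}z+O(z^{2})$. Hence $X$ is positive and conserved, and it
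also obeys (\ref{bal}). In the centre of mass frame, the future-directed
timelike vectors $\chi$ and $-\nabla\Phi$ have time components
$X_{c}/E_{c.m.}$ and $Y_{c}/E_{c.m.}$. It follows that
$\kappa=\chi\cdot\nabla\Phi\leq2X_{c}Y_{c}/E_{c.m.}^{2}$, so
\begin{equation}
E_{c.m.}^{2}\leq\Big(\sum_{i}X_{i}\Big)
\Big(\sum_{j}\frac{4X_{j}}{\kappa^{2}V_{j}^{\ast}|U_{j}|}
+C\sum_{i}\mathcal{E}_{i}\Big),  \label{c2}
\end{equation}
where $j$ runs over the primaries that come from the white hole. The
coefficient $4$ cannot be lowered, as is seen from the collisions of
Sec. III D with $X_{2}\ll X_{1}$ and $U_{2}\rightarrow0$.

Suppose that $\sum_{i}\mathcal{E}_{i}$ is bounded and that the interactions
begin after a fixed advanced time, so that $V_{j}^{\ast}\geq const>0$. Then
unbounded $E_{c.m.}$ requires a primary that actually leaves the white hole
with $U_{j}\rightarrow0$. The condition of \cite{z} thus survives arbitrary
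rescattering in the layer.

\subsection{Rotating black hole}

We now allow interactions anywhere outside the horizon. Let the nonextremal
hole be asymptotically flat, stationary and axially symmetric. Let
$\partial_{t}+\omega\partial_{\phi}$ be timelike in the whole exterior, where
$\omega$ is the angular velocity of frame dragging. This includes the Kerr
metric with $|a|<M$. The particles are free, and the primaries come from
infinity with total energy $E_{tot}$.

Take a radius $r_{0}$ beyond the layer and the ergoregion. We extend
$-\nabla\Phi$ from the layer to a $\chi$-invariant future-directed timelike
field $\zeta$ equal to $\partial_{t}$ for $r\geq r_{0}$, and put
$Y=-\zeta\cdot p$. The region from the future horizon to $r=r_{0}$ is
compact modulo the flow of $\chi$. On a compact set, the energy with respect
to a timelike field bounds all components of a causal momentum. Hence the
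conserved quantity $I=|E|+|L|$ obeys $I\leq CY$ in this region. Applying the
same fact to $\partial_{t}+\omega\partial_{\phi}$, we get $Y\leq CI$ from
the boundary of the layer to $r=r_{0}$. Also, $|E|\leq CY$ everywhere.

It follows that the initial and final values of $Y$ in any free flight obey
\begin{equation}
Y_{fin}\leq C_{3}Y_{in},  \label{fl}
\end{equation}
with one constant $C_{3}\geq1$. Indeed, $Y$ does not grow in the layer, so
we may assume that the flight ends outside the layer or on its boundary. If
it ends at $r\geq r_{0}$, then $Y_{fin}=E\leq CY_{in}$. Otherwise
$Y_{fin}\leq CI$, and it remains to see that $I\leq CY_{in}$. This has been
shown if the flight starts at $r\leq r_{0}$. If it starts at $r>r_{0}$, it
crosses $r=r_{0}$, where $I\leq CE=CY_{in}$.

For each interaction, consider the chains of successive flights that lead to
it from infinity. Let $N$ be the largest number of flights in such a chain
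that are not confined to the layer. At each end of a flight we weight $Y$ by
the factor $C_{3}^{-N}$ of the corresponding interaction, with $N=0$ at
infinity. By (\ref{fl}), the weighted quantity does not grow in any flight,
so (\ref{bal}) holds for it. As $\zeta^{2}$ is bounded away from zero and
$N\geq1$, we arrive at
\begin{equation}
E_{c.m.}\leq C^{N}E_{tot}.  \label{kerr}
\end{equation}
\textit{No fixed number of auxiliary collisions, equatorial or not, gives
unbounded }$E_{c.m.}$\textit{ at bounded }$E_{tot}$. Flights within the
layer do not contribute to $N$, so their number need not even be bounded.

\subsection{Spherically symmetric black hole}

For the metric (\ref{m}), the dependence on $N$ can be removed and the
constant found exactly. Let $f\rightarrow1$ at infinity. Let $h=f/r^{2}$
have $h^{\prime}>0$ for $r_{+}\leq r<r_{ph}$ and $h^{\prime}<0$ for
$r>r_{ph}$. Then $r_{ph}$ is the radius of the photon sphere, and
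$b=h(r_{ph})^{-1/2}$ is the critical impact parameter. A free particle with
energy $E$ and total angular momentum $L$ obeys
\begin{equation}
\dot{r}^{2}=E^{2}-fm^{2}-hL^{2},\qquad
\ddot{r}=-\frac{h^{\prime}}{2h}(E^{2}-\dot{r}^{2})-\frac{fm^{2}}{r}.
\label{r}
\end{equation}
We put $s=\sqrt{1-b^{2}h}$ for $r_{+}<r\leq r_{ph}$ and $s=0$ for
$r\geq r_{ph}$, and take
\begin{equation}
Y=\frac{E+s\dot{r}}{1-s^{2}}.
\end{equation}
This function is continuous and linear in the momentum. It is positive,
since $|\dot{r}|\leq E$ and $0\leq s<1$. For $r\geq r_{ph}$ it equals the
conserved energy $E$. For $r<r_{ph}$ we have $s^{\prime}<0$ and
$h^{\prime}/2h=-ss^{\prime}/(1-s^{2})$, so (\ref{r}) gives
\begin{align}
\dot{Y}&=\frac{s^{\prime}\left[(1+s^{2})\dot{r}^{2}+2sE\dot{r}
+s^{2}(E^{2}-\dot{r}^{2})\right]}{(1-s^{2})^{2}}-\frac{srm^{2}}{b^{2}}
\notag\\
&=\frac{s^{\prime}(\dot{r}+sE)^{2}}{(1-s^{2})^{2}}-\frac{srm^{2}}{b^{2}}
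\leq0.
\end{align}
If all primaries start at $r\geq r_{ph}$, eq. (\ref{bal}) yields
$Y_{c}\leq E_{tot}$.

Let $E_{c}$ and $P^{r}$ be the total energy and radial momentum in the
selected collision. Dropping the angular components of $P$, we have
\begin{equation}
f_{c}E_{c.m.}^{2}\leq E_{c}^{2}-(P^{r})^{2}
=(1-s_{c}^{2})Y_{c}^{2}-\frac{(P^{r}+s_{c}E_{c})^{2}}{1-s_{c}^{2}}
\leq(1-s_{c}^{2})E_{tot}^{2}.
\end{equation}
Thus, \textit{in any cascade of free particles fed from outside the photon
sphere,}
\begin{equation}
E_{c.m.}\leq\frac{b}{r_{c}}E_{tot}\quad(r_{+}<r_{c}\leq r_{ph}),\qquad
E_{c.m.}\leq\frac{E_{tot}}{\sqrt{f_{c}}}\quad(r_{c}\geq r_{ph}).
\label{sharp}
\end{equation}

These bounds cannot be improved at any $r_{c}$. Send from infinity two
photons of equal energy $E$ along mirror-symmetric coplanar orbits with
opposite angular momenta of magnitude $L$. When they meet,
$E_{c.m.}=2L/r_{c}=(L/E)E_{tot}/r_{c}$. The radius $r_{c}\leq r_{ph}$ is
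reached for any $L/E<b$, and $r_{c}>r_{ph}$ is reached for any
$L/E\leq r_{c}/\sqrt{f_{c}}$.

For the Schwarzschild metric, $r_{+}=2M$, $r_{ph}=3M$ and $b=3\sqrt{3}M$.
The supremum over all cascades outside the horizon is therefore
\begin{equation}
\sup\frac{E_{c.m.}}{E_{tot}}=\frac{3\sqrt{3}}{2}\approx2.60.  \label{sup}
\end{equation}
For comparison, a single collision of two equal masses falling from rest at
infinity gives at most $\sqrt{5}\approx2.24$ \cite{bau}.

\section{Discussion and conclusions}

In flat spacetime, $\dot{U}$ and $\dot{V}$ are constant for a free particle,
and (\ref{main}) is elementary. Near a real horizon, curvature and forces
change these components by amounts that can be large. However, by
(\ref{key}) the changes are controlled by $U$ and $V$ respectively. They
enter $E_{c.m.}^{2}$ only through boost-invariant combinations, which are
bounded. This is why rotation, charge and nonradial motion create no new
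scenarios at a nonextremal horizon. Since the derivation of (\ref{main}) is
local, it applies equally to bifurcate inner and cosmological horizons.

The same formula relates the two mechanisms mentioned in the Introduction.
If a particle with bounded $\mathcal{E}$ has a very energetic collision with
an infalling one, its world line, continued to the past, crosses $V=0$ close
to the bifurcation surface. This holds in particular for the nearly
fine-tuned particles of \cite{gp}. The expressions for $E_{c.m.}$ found
there are not affected. But (\ref{c1}) shows that preparing such a particle
in the layer takes infalling matter whose total $\mathcal{E}$ is at least of
order $E_{c.m.}$.

Several limitations remain. The constants $C$ are not computed, and we do
not claim that they stay bounded as $\kappa\rightarrow0$. We have not found
the optimal dependence on $N$ in (\ref{kerr}), where energy extraction in
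the ergoregion comes into play. Finally, self-gravitation must restrict
(\ref{wh}) at very small $V_{1}|U_{2}|$. For spherical shells of energy
$E\ll M$, it limits the observable $E_{c.m.}$ to the order of $\sqrt{ME}$
\cite{zhu}.

Within the test particle approximation, a white hole particle gives the
collision energy (\ref{wh}), which can be made as large as desired.
Particles sent from infinity alone obey (\ref{kerr}) and (\ref{sharp}).

\end{document}
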